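\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\setlist{itemsep=1pt,topsep=3pt}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newcommand{\cost}{\operatorname{cost}}

\title{A linear isoperimetric inequality for weak degeneracy\\ and graphs of logarithmic edge-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weak degeneracy describes a greedy coloring algorithm in which each vertex may spare one neighbor the loss of a color. It bounds the list, correspondence, online and Alon--Tarsi versions of the chromatic number. We prove that weak $4$-degeneracy of plane graphs satisfies a linear isoperimetric inequality. It follows that every graph embedded in a surface of Euler genus $g$ with edge-width at least $c\log(g+1)$ is weakly $4$-degenerate, and this is optimal up to the constant. Moreover, minimal obstructions whose edge-width exceeds an absolute constant have $O(g)$ vertices. The proof does not use Thomassen's boundary induction, which is not known to hold for weak degeneracy.
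\end{abstract}

\section{Introduction}

Greedy coloring charges a vertex one color for each neighbor that is colored before it. Bernshteyn and Lee \cite{BL} noticed that one such charge can be waived at each step: a vertex with a longer list than one of its neighbors can take a color that this neighbor does not have. For a graph $G$, a function $f:V(G)\to\mathbb Z$ and $U\subseteq V(G)$, let $f_{-U}(x)=f(x)-|N(x)\cap U|$ for $x\notin U$. An integer also denotes the corresponding constant function.

\begin{definition}
The operation $\textsf{Delete}(u)$ replaces $(G,f)$ by $(G-u,f_{-u})$. If $uy$ is an edge and $f(u)>f(y)$, then $\textsf{DeleteSave}(u,y)$ does the same but leaves $f(y)$ unchanged. The graph $G$ is \emph{weakly $f$-degenerate} if these operations can remove all its vertices with the function non-negative throughout.
\end{definition}

A weakly $d$-degenerate graph is DP-$(d+1)$-paintable \cite{BL} and has Alon--Tarsi number at most $d+1$ \cite{ZZZ}. Bernshteyn, Lee and Smith-Roberge \cite{BLS} showed that planar graphs are weakly $4$-degenerate, and their theorem was extended in \cite{DaS,DS}. Dvo\v r\'ak and Smith-Roberge \cite{DS} ask which other coloring results can be recast in this setting.

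The \emph{edge-width} of an embedded graph is the length of a shortest non-contractible cycle. On a fixed surface, graphs of large edge-width are $5$-colorable \cite{T93}, $5$-choosable \cite{DKM}, $5$-paintable \cite{HZ} and DP-$5$-paintable \cite{KKLZ}. Han, Wang, Wu, Zhou and Zhu \cite{HWWZZ} stated that they are weakly $4$-degenerate, with no explicit bound on the edge-width. Their argument quotes from \cite{BL} a version of the boundary lemma of Thomassen \cite{T94}. The proof of that version turned out to be flawed, and the corrected theorem in \cite{BLS} demands more of the boundary vertices.

For list coloring, Postle and Thomas \cite{PT2,PT} explained such results by a linear isoperimetric inequality, which also gives the optimal edge-width. Postle and Smith-Roberge \cite{PS} proved the inequality for DP-coloring. Both proofs rest on Thomassen's lemma and on an inspection of the lists or correspondences. Our main result is the inequality for weak degeneracy, where neither tool is available.

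\begin{theorem}\label{main}
There is a constant $c$ such that for every plane graph $G$ and every set $S$ of vertices on its outer face, there is a set $T\supseteq S$ with $|T|\le c|S|$ for which $G-T$ is weakly $4_{-T}$-degenerate.
\end{theorem}

Thus, once $T$ has been colored in any way, one fixed greedy procedure colors the rest.

\begin{theorem}\label{log}
There is a constant $c$ such that every graph embedded in a surface of Euler genus $g$ with edge-width greater than $c\log(g+1)$ is weakly $4$-degenerate. In particular, it is DP-$5$-paintable and has Alon--Tarsi number at most $5$.
\end{theorem}

The logarithm is needed even for ordinary $5$-coloring \cite{PT}. The next theorem uses bounds on the edge-width that do not depend on the surface.

\begin{theorem}\label{abs}
\begin{enumerate}[label=(\alph*)]
\item There are constants $w_0$ and $c$ with the following property. If $G$ is embedded in a surface of Euler genus $g$ with edge-width at least $w_0$ and is not weakly $4$-degenerate, then some subgraph with at most $cg$ vertices is not weakly $4$-degenerate.
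\item For every $t$ there is $w(t)$ such that every $K_t$-minor-free graph embedded in any surface with edge-width at least $w(t)$ is weakly $4$-degenerate.
\end{enumerate}
\end{theorem}

For list coloring, (a) holds with no assumption on the edge-width \cite{PT}. We do not know whether this is so for weak degeneracy.

In place of Thomassen's lemma we prove a density inequality, Theorem~\ref{dens}, which allows arbitrary values on the boundary. We then show that the quantity in this inequality, slightly perturbed, can always be decreased. The approach is a potential method in the sense of Kostochka and Yancey \cite{KY}. The idea of counting the vertices next to the precolored part comes from \cite{PT2}, and our reducible sets correspond to the deletable subgraphs of Postle \cite{P}.

\section{Some preliminaries}

We use two known results.

\begin{lemma}[\cite{BL,DS}]\label{mono}
If $G$ is weakly $f$-degenerate, $G'\subseteq G$ and $f'\ge f$ on $V(G')$, then $G'$ is weakly $f'$-degenerate.
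\end{lemma}

\begin{lemma}[\cite{BLS}]\label{bls}
If $S$ is a set of at most three consecutive vertices on the outer face of a plane graph $G$, then $G-S$ is weakly $4_{-S}$-degenerate.
\end{lemma}

A nonempty set $Y\subseteq V(G)$ is \emph{reducible} in $(G,f)$ if $G[Y]$ is weakly $f_{-(V(G)\setminus Y)}$-degenerate. A nonempty pair $(G,f)$ is \emph{irreducible} if it has no reducible set. Negative values of $f$ are allowed. We call $f(v)$ the \emph{value} of $v$, and we call $v$ \emph{low} if $\deg v=f(v)+1$. To \emph{delete} a set $U$ is to pass to $(G-U,f_{-U})$. This does not change $\deg v-f(v)$ for any remaining vertex $v$.

\begin{observation}\label{irr}
\begin{enumerate}[label=(\alph*)]
\item An irreducible pair stays irreducible if we delete a proper subset, lower values, add edges, or pass to a component.
\item If $Y$ is a maximal reducible set and $H=V(G)\setminus Y\neq\emptyset$, then $(G[H],f)$ is irreducible.
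\item In an irreducible pair, $\deg v\ge f(v)+1$ for all $v$, and no four low vertices induce a \emph{diamond} $K_4-e$.
\end{enumerate}
\end{observation}

Part (a) follows from Lemma~\ref{mono}. In (b), a reducible set of $G[H]$ could be removed before $Y$ and so added to $Y$. In (c), the diamond has values $1,2,2,1$ once everything else is deleted. A vertex of value $2$ saves one of value $1$, and this leaves a path with values $0,1,1$.

\begin{definition}
A \emph{disc} is an irreducible pair $(G,f)$ in which $G$ is a connected plane graph whose inner faces are triangles, $f\le4$, and $f(v)=4$ for every interior vertex $v$. A vertex is \emph{full} if its value is $4$, and \emph{marked} otherwise. Let $k(v)$ be the number of full neighbors of $v$. Put $\mu(4)=6$ and $\mu(i)=2i-1$ for $i\le3$, and define
\[
R(G,f)=2|E(G)|-\sum_v\mu(f(v)),\qquad \cost(v)=\mu(f(v))-k(v).
\]
\end{definition}

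We usually omit $f$. Marked vertices lie on the boundary, and every disc has one by Lemma~\ref{bls}. An \emph{ear} is a vertex of degree $2$ and value $1$. The \emph{link} of a vertex lists its neighbors in their order around it. For a boundary vertex, the link runs from one boundary neighbor to the other.

Lowering a value by one lowers $\mu$ by $1$ at a full vertex and by $2$ at a marked vertex. Hence deleting $v$ changes $R$ by $\cost(v)$. Also, for a partition $V(G)=A\cup B$,
\begin{equation}\label{add}
R(G,f)=R(G[A],f)+R(G[B],f_{-A})+|\{v\in B: v\text{ is full and has a neighbor in }A\}|.
\end{equation}
Call $U\subseteq V(G)$ \emph{solid} if each component of $G-U$ contains a boundary vertex. In that case the components of $G[U]$ have only triangular inner faces, and the neighbors of $G-U$ lie on their boundaries.

We now define three \emph{operations}. Each replaces a disc by a nonempty family of smaller discs, called \emph{pieces}. We write $\Delta$ for the resulting change in $\sum(R-3)$, the sum taken over the pieces.

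\emph{Deleting a boundary vertex $v$} from a disc with at least two vertices has $\Delta=\cost(v)-3(r-1)$, where $r$ is the number of components of $G-v$.

\emph{Cutting a bridge} produces its two sides, each with the other side deleted. This has $\Delta\le-2+2+2-3=-1$. Note that an edge of a disc that lies in no triangle is a bridge.

The third operation, \emph{$u$ saves $y$}, is given by the next lemma.

\begin{lemma}\label{save}
Let $uy$ be an edge of a disc with $f(u)>f(y)$, where $u$ is on the boundary or $y$ is low. Then one of the following holds, and the second holds if $y$ is low.
\begin{enumerate}[label=(\roman*)]
\item The components left by $\textsf{DeleteSave}(u,y)$ are discs, and $\Delta\le\cost(u)-2$.
\item (A \emph{split}.) There is a partition $V(G-u)=H\cup Y$ with $H\ne\emptyset$, $y\in Y$ and $G[Y]$ connected, such that $(G[Y],f_{-(H\cup\{u\})})$ and the components of $(G[H],f_{-u})$ are discs. Here $\Delta\le\cost(u)-3-m$, where $m$ counts the vertices of $Y$ that are full in $G-u$ and have a neighbor in $H$. No low vertex of $G$ in $H$ has a neighbor in $Y$.
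\end{enumerate}
\end{lemma}

\begin{proof}
Let $(G-u,f')$ be the result of $\textsf{DeleteSave}(u,y)$. If it is irreducible, then $y$ is not low in $G$ and (i) holds. Otherwise let $Y$ be a maximal reducible set and let $H$ be its complement. Since $G$ is irreducible, $H\neq\emptyset$. A component of $G[Y]$ avoiding $y$ would be reducible in $G$, so $G[Y]$ is connected and contains $y$. Observation~\ref{irr} shows that the pieces are irreducible and gives the last assertion. The bound on $\Delta$ follows from \eqref{add}.

The set $H$ is solid, since $Y\cup\{u\}$ is connected and $y$ is marked. Suppose that a component $A$ of $G-Y$ has no boundary vertex. If $A\ne\{u\}$, then $A\setminus\{u\}$ is reducible in $(G[H],f_{-u})$ by Lemma~\ref{bls}. If $A=\{u\}$, then $u$ is full and has no neighbor in $H$, so $Y\cup\{u\}$ is reducible in $G$, starting with $\textsf{DeleteSave}(u,y)$. Both are impossible, so $Y$ is solid.
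\end{proof}

We keep the letters $H$ and $Y$ for the parts of a split. After a split, a neighbor of $u$ other than $y$ that had value $1$ has value at most $0$ and is not alone in its piece. It can therefore be deleted with $\Delta\le-1$.

A \emph{move} is a sequence of at most ten operations, and its $\Delta$ is the total change. An operation with change $\delta$ marks at most $6-\delta$ vertices, so a move marks at most $60-\Delta$ vertices. A move is \emph{good} if $\Delta\le-1$, or if $\Delta=0$ and the number of marked vertices decreases once the pieces with at most three vertices are discarded.

When we continue a move, we assume that the earlier deletions kept the piece connected, that the earlier saves split only when $y$ was low, and that $Y=\{y\}$ when $y$ was an ear. If one of these assumptions fails, we stop instead, in the last case after cutting the edge of $Y$ at $y$. In all the moves below the running total is at most $1$ after a deletion and at most $0$ after a save, so stopping early gives $\Delta\le-1$.

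\begin{lemma}\label{easy}
A disc with at least three vertices has a good move if it contains any of the following.
\begin{enumerate}[label=(G\arabic*)]
\item A marked vertex $v$ with $k(v)\ge2f(v)$, in particular a vertex of value at most $0$.
\item Two adjacent vertices of value $1$.
\item An ear with a neighbor of value $2$.
\item An ear whose neighbors are a low vertex $p$ and a vertex $q$ of value $3$ with $k(q)\ge1$.
\item A vertex $q$ of value $3$ with $k(q)\ge1$ that is adjacent to an ear and to another vertex of value $1$.
\item A marked vertex $x$ with a neighbor of smaller value, where $k(x)\ge 2f(x)-2$, or $k(x)\ge2f(x)-3$ and that neighbor is low.
\end{enumerate}
\end{lemma}

\begin{proof}
For (G1), delete $v$. For (G2), delete both vertices, and for (G3) let the neighbor save the ear. In these two cases $\Delta\le0$, with equality only if no vertex is marked. For (G4) and (G5), let $q$ save the ear. Then cut the bridge from the ear to $p\in Y$, or delete the other vertex of value $1$, respectively. This gives $\Delta\le1-k(q)$, and if $\Delta=0$ then one vertex is marked and two marked vertices disappear. For (G6), let $x$ save its neighbor.
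\end{proof}

\begin{lemma}\label{pend}
Suppose two adjacent ears have a common neighbor $b$ that is not low and has value at most $2$. Then deleting one of the ears and then $b$ has $\Delta\le-1$.
\end{lemma}

\begin{proof}
The first deletion costs $1$. If $\deg b\ge3$, then the second costs at most $1$ and disconnects the piece. Otherwise $f(b)\le0$, and the second costs at most $-3$.
\end{proof}

\begin{lemma}\label{short}
Let $G$ be a disc such that every smaller disc has $R\ge3$. Then no cycle of length at most $4$ in $G$ has a vertex inside it.
\end{lemma}

\begin{proof}
Let $Z$ be a component of the subgraph strictly inside a cycle of length $\ell\le 4$. By Euler's formula at most $3|Z|+\ell-3$ edges meet $Z$. After everything else is deleted, $Z$ is therefore a disc with $R\le2(\ell-3)<3$.
\end{proof}

Such a disc has no $K_4$, so no four low vertices contain a diamond. We also use the following consequence without further mention. Let $x$ and $y$ be neighbors of a boundary vertex $v$, and suppose the part of the link strictly between them is nonempty and consists of interior vertices. Then $x$ and $y$ are not adjacent. Moreover, they have no common neighbor besides $v$, except when that part is a single vertex, which is then the only other one.

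\section{A density inequality}

\begin{theorem}\label{dens}
Every disc satisfies $R\ge3$.
\end{theorem}

Equality holds for a triangle with all values $1$.

A \emph{frame} is a boundary vertex, an edge with both ends on the boundary, or a path $au_0b$ with $a,b$ marked and $u_0$ interior. A \emph{pocket} with frame $Q$ is a component $\Pi$ of $G-Q$ with $N(\Pi)=V(Q)$. It is \emph{trivial} in two cases: $Q$ is an edge and $\Pi$ is a single vertex, or $Q=au_0b$ and $\Pi$ consists of at most three vertices, all of degree $3$ and adjacent to $u_0$. A \emph{middle} is a boundary vertex of degree $3$ whose two boundary neighbors are marked and whose third neighbor, its \emph{hub}, is interior. The \emph{weight} of a boundary vertex is $4-\mu(f(v))$. It equals $3,1,-1,-2$ for the values $1,2,3,4$.

\begin{lemma}\label{pocket}
Let $G$ be a disc such that every smaller disc has $R\ge3$, and let $\Pi$ be a nontrivial pocket with frame $Q$.
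\begin{enumerate}[label=(\alph*)]
\item There is a move with $\Delta\le0$ that deletes, saves and cuts only within $\Pi\cup Q$, and that marks no vertex outside $\Pi\cup Q$ if $\Delta=0$.
\item If $G$ has at least three vertices and no good move, then $\Pi$ contains at least three marked vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\Pi$ is a minimal nontrivial pocket and that all its values are positive. Suppose $Q=\{a\}$, and let $y\in\Pi$ be next to $a$ on the boundary. By minimality $\Pi-y$ is an ear on the edge $ay$, and the move for (G2) applies.

So $Q$ is an edge $ab$ or a path $au_0b$. By minimality $\Pi$ contains no cut vertex. Hence $\Pi\cup Q$ is bounded by a cycle formed by $Q$ and a boundary path from $a$ to $b$. We call the inner vertices of that path the \emph{arc}. Minimality also gives the following.
\begin{enumerate}[label=(P\arabic*)]
\item Every chord with an end in $\Pi$ cuts off an ear.
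\item If an interior vertex $u\in\Pi$ has at least two marked neighbors, then they form a path $z_0\dots z_{t+1}$ in its link, where $t\le3$ and $z_1,\dots,z_t$ are middles.
\item If $u_0$ has a marked neighbor $z\in\Pi$, then $\Pi$ consists of $z$ and at most two trivial pockets.
\end{enumerate}
Let $W$ be the total weight of the arc and $\ell$ the length of the arc in vertices. Let $m$ be the number of full vertices of $\Pi$ adjacent to $Q$. The number of edges meeting $\Pi$ is $3|\Pi|-\ell$ if $Q$ is an edge, and $3|\Pi|-\ell+1$ otherwise. Deleting everything outside $\Pi$ leaves a smaller disc, whose $R$ is $W-m$ or $W+2-m$, respectively. Hence
\begin{equation}\label{heavy}
W\ge3+m\ \text{ if $Q$ is an edge},\qquad W\ge1+m\ \text{ if $Q=au_0b$}.
\end{equation}

(a) Suppose there is no such move. In each move below, $\Delta=0$ is possible only if the full neighbors of the deleted vertices are among those that we name, and these lie in $\Pi\cup Q$.

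\emph{No vertex of $\Pi$ has value $1$.} Such a vertex $e$ has $k(e)=0$, since otherwise we delete it. By (P1), (G2) and (G3), it is an ear whose neighbors $p,q$ have value $3$. We may assume $p\in\Pi$. Then $k(p)\le1$, since otherwise $p$ saves $e$. Suppose $k(p)=1$. Then either (G5) applies to $p$, or $p$ has link $e,q,u,p'$ with $u$ full and (G4) applies.

So $k(p)=0$, and $p$ has link $e,q,z,e'$, where $e'$ is an ear and $z$ has value $3$. The vertices $e,p,e'$ are low. As there is no low diamond, we may assume by symmetry that $z$ is not low. Let $q$ save $e$. Then $e,p,e'\in Y$, and we cut the bridge $ep$. If $z\notin Y$ we cut $pe'$, and otherwise we apply Lemma~\ref{pend} to $p,e',z$. In total $\Delta\le5-3-1-1=0$.

By (P1), no chord now has an end in $\Pi$.

\emph{No marked vertex of $\Pi$ is adjacent to $u_0$.} Otherwise, by (P3), $\Pi$ is a path of at least four low middles. Let $u_0$ save one of them and cut three bridges. This has $\Delta\le-k(u_0)$.

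\emph{No vertex of $\Pi$ is a middle.} Otherwise let $u$ be its hub, with marked neighbors as in (P2). If $u$ saves $z_1$ and we cut the $t-1$ edges between the middles, then
\[
\Delta\le 6-(\deg u-t-2)-3-(t-1)=6-\deg u.
\]
So $u$ is low, and $t\le2$ as there is no low diamond. Each of $z_0$ and $z_{t+1}$ is adjacent to $u$ and to a full neighbor of $u$. By (G1) they have value at least $2$. If one of them has value $3$, it saves the adjacent middle with $\Delta\le0$. Otherwise delete $z_0$, let $z_2$ save the ear $z_1$, and cut the bridge $z_1u$ of $Y$. This has $\Delta\le1+0-1=0$.

\emph{In $\Pi$, no vertex $x$ of value $3$ is adjacent to a vertex $v$ of value $2$.} If $k(x)\ge3$, then $x$ saves $v$. Otherwise $x$ is low. The common neighbor $u$ of $x$ and $v$ has no other marked neighbor, so $u$ saves $x$ with $\Delta\le5-\deg u\le0$.

\emph{No three consecutive vertices of the arc have value $2$.} Each would have at least two full neighbors, and the first and third would share none. Delete the first and let the third save the second. This has $\Delta\le1-1=0$.

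So the vertices of value $2$ form runs of length at most two, and consecutive runs are separated by full vertices. Hence $W\le2$. By \eqref{heavy}, $Q=au_0b$ and $u_0$ has only one neighbor in $\Pi$. That neighbor is full and adjacent to $a$ and $b$. It is interior, as it meets no chord, and so it is the hub of a middle. This is a contradiction.

(b) Suppose $\Pi$ has at most two marked vertices. If $u_0$ has a marked neighbor $z\in\Pi$, then by (P3) $\Pi$ consists of $z$ and an ear, and one of (G1)--(G4) applies. So assume that it has none.

Suppose $W\ge3$. Up to reversal, the values along the arc are $(1)$, $(1,1)$, $(1,2)$ or $(1,4,1)$. The first is excluded by Lemma~\ref{short} and the second by (G2). In the third case, (G1), (G3) and (G6) show that both vertices are middles, and their hub $s$ is adjacent to $a$ and $b$. In the fourth case both vertices of value $1$ are ears by (G1), so the full vertex $s$ between them is adjacent to $a$ and $b$. Since $\deg s\ge5$, Lemma~\ref{short} implies that $Q=au_0b$ and that $s$ is the only neighbor of $u_0$ in $\Pi$. If $W\le 2$, then such a vertex $s$ exists by \eqref{heavy}.

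In every case $s$ is full and has degree $5$, and $k(a),k(b)\ge2$. If $s$ is on the boundary, then it is adjacent to two ears and one of (G1), (G3), (G4) applies. So $s$ has link $a,z_1,z_2,b,u_0$, where $z_1,z_2$ are middles.

If $z_1$ has value $1$, delete it and then apply (G3) or (G4) to the ear $z_2$. This is a good move, so we may assume that $z_1$ and $z_2$ have value $2$. If $a$ has value $2$, delete $a$, let $z_2$ save $z_1$, and cut $z_1s$. Then $\Delta\le0$, and if $\Delta=0$ then two vertices are marked and three marked vertices disappear. If $a$ has value $3$, let $a$ save $z_1$. Then $\Delta\le0$ and $z_1,z_2,s\in Y$. If $b\in Y$, let $z_2$ save $z_1$ and cut $z_1s$, which gives $\Delta\le-1$. If $b\notin Y$ and $u_0\in Y$, cut $su_0$. Otherwise $Y$ is a triangle, which we discard. Each of these moves is good, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dens}]
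We use induction on the number of vertices. A single vertex has value at most $-1$, so $R\ge3$. Any larger disc has a nontrivial pocket whose frame is one boundary vertex. Lemma~\ref{pocket}(a) gives smaller discs $D_i$ with $R(G)-3\ge\sum_i(R(D_i)-3)\ge0$.
\end{proof}

From now on Lemmas~\ref{short} and~\ref{pocket} apply to every disc.

\section{Proof of Theorem~\ref{main}}

We first treat discs with no nontrivial pockets apart from the bulk of the disc. Call a disc \emph{clean} if it has more than ten full vertices and satisfies the following.
\begin{enumerate}[label=(C\arabic*)]
\item There is no cut vertex, and every chord with a marked end cuts off a single vertex.
\item If an interior vertex $u$ has at least two marked neighbors, then they form a path $z_0\dots z_{t+1}$ in its link, where $t\le3$ and $z_1,\dots,z_t$ are middles. The side of $z_0uz_{t+1}$ containing this path has no full vertex.
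\end{enumerate}

\begin{lemma}\label{clean}
Every clean disc has a good move.
\end{lemma}

\begin{proof}
Suppose $G$ is clean and has no good move. By (G1), (G2) and (C1), a vertex of value $1$ is an ear or a middle. In the latter case we call it a \emph{corner}. Deleting a corner costs $0$. Three consecutive middles cannot have values $1,2,1$, since deleting them in order is a good move.

Suppose an interior vertex $u$ saves a low marked neighbor $y$. We claim that, after cutting bridges,
\begin{equation}\label{hub}
\Delta\le6-\deg u,\qquad\text{and}\qquad \Delta\le5-\deg u\ \text{ if $y$ is not a middle}.
\end{equation}
This is immediate if $u$ has at most two marked neighbors. Otherwise each edge $z_iz_{i+1}$ either joins $H$ to $Y$ or is a bridge of a piece. If $j$ of them join $H$ to $Y$, then $\Delta\le4-\deg u+j$. A path of middles in $H$ with vertices of $Y$ on both sides would be an irreducible component of $H$, so it would join two corners. We have excluded this. Hence $j\le2$, and $j\le1$ if $z_0$ or $z_{t+1}$ lies in $Y$. This proves \eqref{hub}.

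The next three claims provide the ends of our moves.

\begin{claim}\label{tri}
Suppose that, in some disc, a full vertex $l$ has link $h,y,b,s',s$. Suppose that $y$ is low, $f(h)>f(y)$ and $\cost(h)\le3$. Suppose that $b$ has value $2$ and is not low, and that $s'$ is full. Finally, suppose $y$ has at most one neighbor $a$ besides $h,l,b$, and that $ya$ lies in no triangle other than $yah$. Then at most three operations give $\Delta\le-1$.
\end{claim}

\begin{proof}
Let $h$ save $y$. Then $\Delta\le0$ and $y,l\in Y$. If $b\notin Y$ or $a\in Y$, then $yl$ or $ya$ is a bridge. So $y$ is an ear of $Y$. If $b$ has value $2$ in $Y$, let $b$ save $y$ and cut $yl$. So $b$ has value at most $1$ in $Y$.

Suppose $s'\in Y$. If $s'$ has a neighbor in $H$, then $m\ge1$ in Lemma~\ref{save}. Otherwise $s'$ is full in $Y$, and deleting $y$ and then $b$ costs at most $1-2$. Now suppose $s'\notin Y$. If $s\in Y$, then $ls$ is a bridge. If not, Lemma~\ref{pend} applies to $y,l,b$.
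\end{proof}

During a move, call a vertex $u$ \emph{fresh} if it was interior in $G$ and now has value $3$ and at least $\deg_Gu-3$ full neighbors. A fresh vertex can save a low neighbor of smaller value with $\Delta\le5-\deg_Gu$. Whenever we say below that a vertex is fresh, this follows from (C2) and Lemma~\ref{short}.

\begin{claim}\label{two}
Let the link of a boundary vertex $v$ end with $x,u_1,u_2,b$, where $u_1,u_2$ are interior and $f(b)\ne1$. No operation with $\Delta=0$ can remove $x$ and leave $v$ with value $2$ and link $u_1,u_2,b$, with $u_1$ fresh.
\end{claim}

\begin{proof}
Suppose one does. It affects neither the value nor the full neighbors of $b$, and $u_1$ is the only neighbor of $u_2$ that it marks. Now $v$ is low. Since $u_1$ can save $v$, we have $\deg_Gu_1=5$, so $u_1$ is low. Let $u_2$ save $u_1$; then $v\in Y$. The proof of \eqref{hub} gives $\Delta\le5-\deg u_2$, and $\Delta\le4-\deg u_2$ if $b$ is full. Hence $u_2$ is low and $b$ is marked. As there is no low diamond, $b$ is not low. In particular $b$ is not a middle, so the vertex $s'$ after $b$ in the link of $u_2$ is full.

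If $b$ has value $2$, apply Claim~\ref{tri} with $h=u_1$, $y=v$ and $l=u_2$. If $b$ has value $3$, let $b$ save $v$ instead. Either $k(b)\ge3$, or $k(b)=2$ and $b$ is adjacent to an ear, which we then delete. In each case $\Delta\le-1$.
\end{proof}

\begin{claim}\label{three}
Let a boundary vertex $v$ have link $x,u_1,u_2,u_3,b$, where the $u_i$ are interior. No two operations with total $\Delta=0$ can remove $x$ and $b$ and leave $v$ with value $2$, with $u_1$ and $u_3$ fresh.
\end{claim}

\begin{proof}
Suppose they do. Then $v$ is low and each of $u_1,u_3$ can save it, so both are low. The only marked neighbors of $u_2$ are now $u_1,v,u_3$. Let $u_2$ save $v$, and cut $u_1v$ and $vu_3$. This has $\Delta\le4-\deg u_2\le-1$.
\end{proof}

\emph{Step 1: there are no ears.} Let $e$ be an ear with neighbors $p,q$. By (G1)--(G3), we may assume $f(q)=3$ and $f(p)\ge3$. By (G6), $k(q)\le2$. If $k(q)=0$, then $q$ has link $e,p,z,e'$ with $e'$ an ear, and the edge $pz$ contradicts (C1). So $k(q)\ge1$. By (G4), $p$ is not low, and by (G5), $q$ has no other neighbor of value $1$.

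Suppose $p$ is full. Then $q$ has degree $4$ and is low. Let $p$ save $e$, and cut $eq$. This has $\Delta\le2-k(p)$. Since $\deg p\ge6$, either $k(p)\ge3$, or $k(p)=2$ and $p$ is adjacent to a second ear, which we then delete. In both cases $\Delta\le-1$.

So $f(p)=3$, and by symmetry $q$ is not low. Thus $k(p)=k(q)=2$, and $q$ has link $e,p,u_1,u_2,b$ with $u_1,u_2$ interior. Letting $p$ save $e$ contradicts Claim~\ref{two} with $v=q$.

Consequently no chord has a marked end. By (G6), a vertex $x$ of value $3$ with a neighbor of smaller value has $k(x)\in\{2,3\}$. If $k(x)=2$, then $x$ is low and both its boundary neighbors are marked. By \eqref{hub}, its two interior neighbors are then low.

\emph{Step 2: neighbors of corners.} A vertex $x$ of value $3$ is not adjacent to a low vertex of value $2$. This follows from (G6) if $k(x)=3$, and from the absence of low diamonds if $k(x)=2$.

Both boundary neighbors of a corner $v$ have value $3$. Indeed, a neighbor $y$ of value $2$ is a middle by (G6). The other boundary neighbor $z$ of $y$ then has value $2$, by what we have shown. Deleting $v$ and letting $z$ save $y$ is a good move.

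A vertex $x$ of value $3$ is adjacent to at most one corner. Suppose it is adjacent to two. If $k(x)=3$, let $x$ save one and delete the other. If $k(x)=2$, then the two interior neighbors of $x$ have degree $5$. Their second common neighbor $s$ is adjacent to the far boundary neighbors of both corners. By (C1) and (C2), $G$ has at most three full vertices, a contradiction.

Finally, no boundary neighbor $x$ of a corner has degree $4$. Otherwise deleting the corner contradicts Claim~\ref{two} with $v=x$.

\emph{Step 3: if a vertex $v$ of value $2$ has a neighbor $x$ of value $3$, then $\deg v=5$ and the other boundary neighbor of $v$ has value $2$.} By Step~2, $v$ is not low. Suppose $k(x)=2$, and let $x$ have link $a,h,l,v$. Then $x,h,l$ are low. The vertex $a$ is not a corner by Step~2, and it is not low as there is no low diamond. So neither $a$ nor $v$ is a middle, and $\cost(h)=3$. Claim~\ref{tri} applies with $y=x$ and $b=v$.

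Thus $k(x)=3$, and $x$ can save $v$ with $\Delta=0$. By Claim~\ref{two}, $\deg v\ge5$. By (G1), $\deg v=5$ and the other boundary neighbor $b$ of $v$ is marked. If $b$ has value $3$, then $k(b)=3$ as well. Letting $x$ and then $b$ save $v$ contradicts Claim~\ref{three}.

\emph{Step 4: the vertices of value $2$.} Suppose a low vertex $y$ of value $2$ has a full boundary neighbor $z$. If $\deg z\ge6$, then $z$ saves $y$ with $\Delta\le5-\deg z$. If $z$ is low, let the interior neighbor $u$ of $y$ save $y$. Then $z\in Y$, and cutting $yz$ improves \eqref{hub} to $\Delta\le4-\deg u$. Both are impossible. Hence a vertex of value $2$ is a middle, or has $k=3$, or has $k=2$. In the last case it has degree $4$, and both its boundary neighbors have value $2$ by Steps 2 and 3.

Next we show that $t\le1$ in (C2). If $t\ge2$, then all of $z_0,\dots,z_{t+1}$ have value $2$ by Step~2. If $t=3$, then $\deg u\ge6$ and the move in \eqref{hub} is good. Let $t=2$. If $\deg u=5$, then the only full neighbor of $u$ is adjacent to $z_0$ and $z_3$, and (C1) and (C2) leave only two full vertices. So $\deg u=6$ by \eqref{hub}.

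Suppose $k(z_0)=2$, and let $z'\neq z_1$ be its other boundary neighbor. Let $u$ save $z_1$, and cut $z_1z_2$. This has $\Delta\le0$, and we may assume $Y=\{z_1,z_2\}$, since otherwise there is another bridge. Now $z_0$ is an ear, and $z'$ saves it with $\Delta\le0$. If the total is $0$, then two vertices were marked and four marked vertices disappeared. So $k(z_0)=3$, and likewise $k(z_3)=3$. Now delete $z_0$, let $z_2$ save $z_1$, and delete $z_3$. This has $\Delta\le0+0-1$.

\emph{Step 5: no two vertices of value $2$ are adjacent.} By Euler's formula the weights on the boundary sum to $R+6\ge9$. Each corner has two neighbors of weight $-1$ that it shares with no other corner. So the boundary has length at least $9$.

If two vertices of value $2$ are adjacent, then one of them, $v$, is not a middle. Delete $v$, at cost $3-k(v)$. Let $v_1,v_2,v_3$ follow $v$ along the boundary in a direction in which $v_1$ has value $2$. We gain $1$ in this direction as follows, where $k$ refers to $G$.
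\begin{itemize}
\item If $k(v_1)=3$, delete $v_1$.
\item If $v_1$ is a middle, let $v_2$ save it.
\item If $k(v_1)=2$ and $v_2$ is not a middle, let $v_2$ save $v_1$.
\item If $k(v_1)=2$ and $v_2$ is a middle, delete $v_1$ and let $v_3$ save $v_2$.
\end{itemize}
If $k(v)=3$, then $\Delta\le-1$. If $k(v)=2$, then we do this in both directions. They do not interfere, because $t\le1$ and the boundary has length at least $9$. Again $\Delta\le1-2=-1$.

By Steps 2, 3 and 5, both boundary neighbors of a vertex of value $2$ are full.

\emph{Step 6: there are no corners.} Let $a$ be a boundary neighbor of a corner $v$. By Step~2, $a$ has link $v,u_1,u_2,u_3,a'$ with $a'$ marked, and so $a'$ has value $3$. If $\deg a'=4$, then $a'$ is adjacent to no corner, and letting $a$ save $v$ contradicts Claim~\ref{two} at $a'$. Otherwise $k(a')\ge3$. Deleting $v$ and letting $a'$ save $a$ then has $\Delta\le0$, and contradicts Claim~\ref{three} at $a$.

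Now the only vertices of positive weight have value $2$ and lie between full vertices. So the weights sum to at most $0$, whereas their sum is at least $9$.
\end{proof}

Let $\eta=1/100$. For a disc $G$ with $M(G)$ marked and $F(G)$ full vertices, put
\[
\psi(G)=R(G)-3+\eta M(G).
\]
By Theorem~\ref{dens}, $\psi(G)\ge\eta M(G)\ge\eta$. A good move lowers the sum of $\psi$ over the pieces by at least $\eta$, after discarding a bounded number of vertices.

\begin{lemma}\label{descent}
There is a constant $C$ with the following property. If $G$ is a disc with $F(G)>C$, then there are discs $D_0,\dots,D_s$ on disjoint proper subsets of $V(G)$ covering all but at most $C$ vertices, and a disc $D'$ with $V(D_0)\subseteq V(D')\subsetneq V(G)$, such that
\[
\sum_i\psi(D_i)\le\psi(G)+C,\qquad \psi(D')\le\psi(G)-\eta,\qquad F(G)\le2^s|V(D_0)|+C.
\]
\end{lemma}

\begin{proof}
If $G$ has a good move, let the $D_i$ be its remaining pieces and let $D_0=D'$ be the largest. So assume there is none. By Lemma~\ref{clean}, $G$ is not clean.

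For a frame $Q$, let $K_0$ be a component of $G-Q$ with the most full vertices. We claim that $Q$ can be chosen so that another component is a nontrivial pocket, and so that $Q$ is a vertex, or an edge with a marked end, or a path $aub$ such that $u$ has a full neighbor in $K_0$.

This is clear if (C1) fails. Otherwise (C2) fails at some $u$. The edges from $u$ to its marked neighbors divide $G$ into sectors. By (C1), a sector containing a full vertex contains a full neighbor of $u$. Let $Q$ be the path bounding such a sector. If there is a second such sector, then both sides of $Q$ contain full neighbors of $u$. If there is none, then $K_0$ lies in the sector, and the other side is nontrivial because (C2) fails. This proves the claim. By Lemma~\ref{pocket}(b), at least three marked vertices lie outside $K_0\cup Q$.

We maintain a disc $D$ and a component $K$ of $D-Q$, starting with $G$ and $K_0$. As long as $D$ has a nontrivial pocket that, together with its frame, avoids $K$, we apply Lemma~\ref{pocket}(a) to it. If a split divides $K$, the new $K$ is the connected part with the most full vertices of $G$. After each move, $D$ is the piece containing $K$.

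When this stops, $D-K$ consists of vertices of $Q$ and of trivial pockets. If $Q$ is a vertex there is no such pocket, and if $Q$ is an edge there is at most one. If $Q=aub$, there are either at most three middles with hub $u$, or at most one vertex on each of $au$ and $ub$. If one of these middles has value at most $1$, we delete it, which has $\Delta\le0$, and resume.

Let $-g$ be the total change so far. By Theorem~\ref{dens}, $R(D)\le R(G)-g$.Suppose $g\ge1$. At most $61g$ vertices of $K$ have been marked, and $D-K$ has at most six vertices. Hence $\psi(D)\le\psi(G)-\eta$.

Suppose $g=0$. Then no vertex of $K$ has been marked. Let $r$ be the number of marked vertices of $D-K$, not counting the vertices of $Q$ that were marked in $G$. If $r\le2$, then $M(D)<M(G)$, and so $\psi(D)\le\psi(G)-\eta$.

Otherwise $r=3$ and $Q=aub$. Either $u$ is the hub of three low middles, or $u$ is marked and adjacent to two vertices of degree $2$. If $K\ne K_0$, consider a part that was split off from $K_0$. It contains a marked vertex of $G$: otherwise, since $g=0$, it has lost value only to $Q$, and it is reducible by Lemma~\ref{bls}. So again $M(D)<M(G)$.

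If $K=K_0$, then $\psi(D)\le\psi(G)$ and $k(u)\ge1$. In the first situation, let $u$ save a middle and cut two bridges. This has $\Delta\le1-k(u)$ and is a good move. In the second, one of (G1), (G2), (G3), (G5) applies outside $K$. We make this move and update $K$ and $D$ as before. Then $\psi(D)\le\psi(G)-\eta$. (This also holds if $D$ has at most three vertices, since $M(G)\ge5$.)

Let $D'$ be the final $D$. To define the $D_i$, start from the components of $(G-Q,f_{-Q})$, whose values of $\psi$ sum to at most $\psi(G)+18$. Whenever a split divides $K$, replace the disc on $K$ by the components of $K\cap H$, with values unchanged, and the components of $K\cap Y$, with $K\cap H$ deleted. These are discs, since they arise from the pieces of the split by deleting vertices and lowering boundary values. By \eqref{add}, the sum of $\psi$ does not increase. Let $D_0$ be the disc on the final $K$. At each division into $j$ parts we kept at least a fraction $1/j\ge2^{1-j}$ of the full vertices of $G$ in question. This gives the last inequality.
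\end{proof}

\begin{lemma}\label{linear}
There is a constant $L$ such that every disc has at most $L\psi(G)$ vertices.
\end{lemma}

\begin{proof}
Let $N(x)$ be the supremum of the orders of the discs with $\psi\le x$. It is $0$ for $x<\eta$. In Lemma~\ref{descent} we have $s\le(\psi(G)+C)/\eta$, and $G$ has at most $\psi(G)/\eta$ marked vertices. Hence
\[
N(x)\le2^{(x+C)/\eta}N(x-\eta)+C+x/\eta,
\]
and so $N(x)$ is finite for all $x$.

Put $A=C+1$, $N=N(2A)$ and $s_0=2(A+C+1)/\eta$. Let $L$ be large compared with these constants. Call a disc \emph{large} if $\psi\ge2A$, and \emph{small} otherwise. A small disc has at most $N\le L\psi-L\eta/2$ vertices. We show by induction on $n=|V(G)|$ that a large disc satisfies $n\le L(\psi(G)-A)$.

Since $\psi(G)-A\ge\psi(G)/2$ and $n\le F(G)+\psi(G)/\eta$, this holds whenever $F(G)$ is at most a constant independent of $L$. So we may apply Lemma~\ref{descent}. If two of the $D_i$ are large, then
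\[
n\le C+L(\psi(G)+C-2A)\le L(\psi(G)-A).
\]
So at least $s$ of them are small. If $s\ge s_0$, then
\[
n\le C+L(\psi(G)+C)-sL\eta/2\le L(\psi(G)-A).
\]
Let $s<s_0$. If $D_0$ or $D'$ is small, then $F(G)\le2^{s_0}N+C$ and we are done. Otherwise
\[
n\le|V(D')|+s_0N+C\le L(\psi(G)-\eta-A)+s_0N+C\le L(\psi(G)-A).\qedhere
\]
\end{proof}

\begin{corollary}\label{iso}
There is a constant $c$ with the following property. If $S$ is a set of vertices on the outer face of a plane graph $G$ and $(G-S,4_{-S})$ is irreducible, then $|S|\ge3$ and $|V(G-S)|\le c|S|$.
\end{corollary}

\begin{proof}
If $|S|\le2$, then we may add an edge to make $S$ consecutive, and Lemma~\ref{bls} gives a contradiction. So $|S|\ge3$. Add $|S|$ new vertices to obtain an outer cycle $B$ of length $2|S|$ through $S$. Then add edges until all inner faces are triangles. By Observation~\ref{irr}(a), the components $D_i$ of $(G-B,4_{-B})$ are discs. Let $n$ be their total order, and let $e$ be the number of edges meeting them. Euler's formula gives
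\[
\sum_i\psi(D_i)\le\sum_i\bigl(R(D_i)+M(D_i)\bigr)=2(e-3n)\le2(2|S|-3).
\]
By Lemma~\ref{linear}, $n\le4L|S|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $Y$ be a maximal reducible set of $(G-S,4_{-S})$, or the empty set if there is none. Put $T=V(G)\setminus Y$. Then $G-T$ is weakly $4_{-T}$-degenerate. If $T\ne S$, then Observation~\ref{irr}(b) allows us to apply Corollary~\ref{iso} to $G[T]$. Hence $|T|\le(c+1)|S|$.
\end{proof}

\section{Proofs of Theorems~\ref{log} and~\ref{abs}}

A graph that is not weakly $4$-degenerate has a minimal induced subgraph $G$ with the same property, and $(G,4)$ is irreducible. Passing to a subgraph does not decrease the edge-width. So it suffices to study the family $\mathcal F$ of embedded graphs $G$ for which $(G,4)$ is irreducible.

A family of embedded graphs is \emph{hyperbolic} if there is a constant $c$ with the following property. Suppose a closed curve meets a member only in vertices, $m$ times in all, and bounds an open disk containing at least one vertex. Then the disk contains at most $c(m-1)$ vertices. A family is \emph{closed under curve cutting} if a member remains in it when the surface is cut along a simple closed curve disjoint from the graph and the holes are capped with disks.

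Postle and Thomas \cite[Theorem~1.2]{PT} proved that for every hyperbolic family closed under curve cutting there is a constant $c'$ such that each member embedded in a surface of Euler genus $g$ has a non-contractible cycle of length at most $c'\log(g+1)$.

\begin{proof}[Proof of Theorem~\ref{log}]
Membership in $\mathcal F$ does not depend on the embedding, so $\mathcal F$ is closed under curve cutting. Take a curve as in the definition of hyperbolicity, and let $Z$ be the set of vertices in the open disk. Cutting along the curve gives a plane graph on $Z$ and a set $S$ of $m$ further vertices, all on its outer face. By Observation~\ref{irr}(a), $(G[Z],4_{-S})$ is irreducible. Corollary~\ref{iso} gives $m\ge3$ and $|Z|\le cm\le2c(m-1)$. So $\mathcal F$ is hyperbolic, and the theorem of Postle and Thomas applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{abs}]
Let $G\in\mathcal F$ have $n$ vertices. By Lemma~\ref{bls}, the surface is not the sphere. Suppose every component of $G-S$ has at most $r$ vertices and the edge-width exceeds $3r+3$. Let $\mathcal Z$ be the set of these components.

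For $Z\in\mathcal Z$, let $J$ be the subgraph formed by the edges meeting $Z$. All its cycles have length at most $2r$ and so are contractible. Hence $J$, together with the disks bounded by its cycles, lies in a disk. Let $\hat Z$ consist of $Z$ and all vertices strictly inside those cycles. The neighbors of $\hat Z$ belong to $N(Z)$ and lie on the outer face of $J$. By Corollary~\ref{iso}, $|N(Z)|\ge3$ and $|Z|\le c|N(Z)|$. Writing $E=\sum_{Z}|N(Z)|$, we obtain
\begin{equation}\label{count}
n\le|S|+cE.
\end{equation}
Note that $E$ is the number of edges of the bipartite minor between $S$ and the contracted components.

(a) Euler's formula for this minor gives $E\le2(|S|+|\mathcal Z|+g)$. Since $|\mathcal Z|\le E/3$, we have $E\le6(|S|+g)$. Deleting $O(\sqrt{gn})$ vertices makes $G$ planar \cite{E}. By \cite{LT}, for every $\delta>0$ there is $r$ such that deleting $\delta n$ further vertices leaves components of order at most $r$. Take $\delta=1/(12c+2)$. Then \eqref{count} gives $n/2\le O(\sqrt{gn}+g)$, and hence $n=O(g)$.

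(b) There is $d=d(t)$ such that every minor of $G$ has at most $d$ edges per vertex, and hence at most $2d^2$ triangles per vertex. Build a minor on $S$ by going through $\mathcal Z$. Whenever $Z$ has two neighbors that are not yet adjacent, contract it to an edge between them. This happens at most $d|S|$ times. For every other $Z$, the set $N(Z)$ contains a triangle of the resulting minor.

No three components have three common neighbors. Otherwise a subgraph with at most $3r+3$ vertices would be nonplanar, although all its cycles are contractible. Hence $|\mathcal Z|\le(d+4d^2)|S|$, and so $E\le d(|S|+|\mathcal Z|)=O_t(|S|)$.

By the separator theorem of \cite{AST}, for every $\delta>0$ there is $r=r(t,\delta)$ for which we can take $|S|\le\delta n$. For small $\delta$ this contradicts \eqref{count}.
\end{proof}

\end{document}
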